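# Exact simulation of jet quenching cascades in time proportional to the final multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Monte-Carlo method is constructed for the medium-induced cascade of quarks and gluons, with full splitting kernels, elastic rescattering and an expanding medium. It generates all partons above a resolution energy with their exact joint distribution, with unit weights and without an infrared cutoff. For the standard cascade, the mean number of operations is proved to be linear in the final multiplicity, up to a squared logarithm from rescattering. Generating emissions one by one takes a number that is at least quadratic and diverges when the cutoff is removed.

## 1. Introduction

A hard parton crossing the quark-gluon plasma formed in a heavy ion collision rescatters and radiates. Comparing this jet quenching with data requires fast event generators. An early one is PYQUEN, by Lokhtin and Snigirev [1], which subtracts collisional and BDMPS-Z [2] radiative losses from the hard partons and appends the emitted gluons at the end of the event. These gluons in fact branch again. The result is a Markov cascade [3] that carries energy to arbitrarily soft quanta [4]. For a simplified gluon kernel, all its multi-particle energy densities are known [5]. Repeated branchings with realistic kernels are simulated by MARTINI [6], JetMed [7], MINCAS [8, 9], TMDICE [10] and, most recently, the equilibrating shower of Soudi and Takacs [11].

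These programs generate emissions one by one above an infrared cutoff, which has two costs. The number of steps diverges as the cutoff is lowered. Also, when complete events are generated at fine resolution, most steps are spent on sub-cascades that dissolve before leaving the plasma.

This paper removes both costs. Let $\omega_0$ be the resolution energy, $N$ the number of final partons above it, and $\epsilon$ the cutoff on the emitted energy. For the radiative part of the standard cascade, the mean work per jet at large multiplicity changes as

$$
\langle N\rangle^2\sqrt{\omega_0/\epsilon}\quad\longrightarrow\quad\langle N\rangle ,
$$

and the output has exactly the $\epsilon\to0$ distribution. This order is optimal, since the final partons must be written out. To my knowledge, no earlier generator of this cascade has either property.

The construction uses several known ideas. Exact first-passage sampling for jump processes of infinite but state-independent rate was developed by Chi and by González Cázares, Lin and Mijatović [12]. Here it is combined with the veto algorithm [13], through a random passage level, to treat rates that depend on the current energy. Extinct lineages are skipped in simulations of genealogies [14], using computed extinction probabilities. I avoid these probabilities by combining Hillas' energy-proportional thinning [15], a change of measure along a tagged line [16], and a rejection step of Karp–Luby type [17].

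## 2. Physics framework of the cascade

Let $\hat q(l)$ be the gluon transport coefficient at distance $l$ along the jet axis, and let $\bar\alpha=\alpha_sN_c/\pi$. For rates local in time, the expansion of the medium is absorbed in the evolution variable [18]

$$
\tau=\bar\alpha\int_0^l dl'\sqrt{\hat q(l')} .
$$

The jet leaves the plasma at $\tau=\tau_L$, and $\tau_L^2$ is the typical radiative energy loss.

Partons are massless, evolve independently and move on straight lines between interactions. A parton of energy $E$ branches with probability $E^{-1/2}K(z)\,dz\,d\tau$. With $\kappa=C_F/C_A=4/9$, the kernels are [19, 9]

$$
\begin{aligned}
K_{g\to gg}&=\frac{(1-z+z^2)^{5/2}}{[z(1-z)]^{3/2}}, && 0<z\le\tfrac12,\\
K_{q\to gq}&=\frac{\kappa}{z^{3/2}}\Big(1-z+\frac{z^2}2\Big)\sqrt{1+\frac{\kappa z^2}{1-z}}, && 0<z<1,\\
K_{g\to q\bar q}&=\frac{N_f}{12}\,[z^2+(1-z)^2]\sqrt{\frac{\kappa}{z(1-z)}-1}, && 0<z<1 .
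\end{aligned}\tag{1}
$$

The method applies to a wider class of rates. From now on $\omega=zE$, with $z\le1/2$, is the energy of the softer daughter, and $x_+=\max(x,0)$. Three kinds of interaction are allowed.

**(S) Singular gluon emission.** Its rate is

$$
c_a\,\omega^{-3/2}\,r\,d\omega\quad(\omega>\epsilon),\qquad (1-Bz)_+\le r\le1,\tag{2}
$$

where $c_g=1$, $c_q=\kappa$ and $B\ge1$ is a constant. We set $r=0$ for $z>1/2$. The parent keeps its flavour and direction. The gluon direction may have any distribution.

**(R) Regular branching.** All other energy-conserving binary branchings have a total rate of at most $\Lambda E^{-1/2}z^{-1/2}dz$.

**(C) Collisions.** Their total rate is at most $\gamma$. They may deflect the parton and lower its energy.

Within these bounds, the rates may depend on flavour, energy, direction, position and time. By (S) and (R), softer daughters are produced at a rate of at most

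$$
b\,\omega^{-3/2}d\omega,\qquad b=1+\Lambda/2 .\tag{3}
$$

The kernels (1) belong to this class with $B=1$ and $\Lambda=1+N_f/9$. Indeed, for $z\le1/2$,

$$
1-z\le z^{3/2}K_{g\to gg}=(1-z)\Big(1+\frac{z^2}{1-z}\Big)^{5/2}\le1-z+4z^2\le1+z,
$$

and the excess over 1 is assigned to (R). In the same range, $1-z\le z^{3/2}K_{q\to gq}(z)/\kappa\le1$. The channels with a soft quark obey $K_{q\to gq}(1-z)\le z^{-1/2}$ and $2K_{g\to q\bar q}(z)\le(N_f/9)z^{-1/2}$.

Call the cascade *standard* if collisions change only directions, and the branching rates, integrated over directions, depend only on flavours, $E$ and $z$. The cascade (1) with transverse kicks is standard for any profile $\hat q(l)$.

An *event* $\xi$ is the set of partons with $E>\omega_0$ at $\tau_L$, with their flavours, energies, directions and positions. Its distribution is denoted by $P_\epsilon$. Energies never increase, so partons can be removed once $E\le\omega_0/2$ without changing $P_\epsilon$. For $\epsilon>0$ the cascade is then an ordinary jump process of bounded rate. The cutoff-free distribution $P_0$ is defined as the limit of $P_\epsilon$, whose existence is proved in Section 3.

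Put $D=B+2$, choose any $z_0\in(0,1/(2D)]$, and define

$$
\theta=2\kappa\int_{z_0}^{1/2}\frac{dz}{\sqrt z}\,(1-z)(1-Bz)_+,\qquad \eta=\frac{\kappa}{8\sqrt D}.
$$

These constants satisfy

$$
\eta\le\kappa\int_{1/(2D)}^{1/D}\frac{dz}{\sqrt z}\,(1-Dz)\le\theta<2 .\tag{4}
$$

The choice of $z_0$ will not affect the distribution of events. Throughout, $\epsilon\le z_0\omega_0/2$, and $C$ denotes constants that depend only on $B$, $\Lambda$ and $N_f$. The procedure rests on three properties of the cascade, derived next for $\epsilon>0$.

### Summation of soft emissions

In the veto algorithm, trial emissions occur at the rate $\nu_\epsilon(d\omega)=c\,\omega^{-3/2}d\omega$ for $\omega>\epsilon$, with $c=c_a$. A trial has outcome $j$ with a state-dependent probability $r_j$, and is vetoed with probability $1-\sum_jr_j$. Outcome 0 will always mean that the parent loses the energy $\omega$ and the gluon is thrown away.

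Fix $h>0$. Let $u$ be the energy lost since the start of the current step, and suppose that

$$
r_0\ge s\equiv\Big(1-\frac{\omega}{h-u}\Big)_+ .\tag{5}
$$

The decision can then be made in two stages. With probability $s$ the trial is *silent* and has outcome 0. Otherwise it is *inspected*, and its outcomes have probabilities

$$
\frac{r_0-s}{1-s},\qquad\frac{r_j}{1-s}\quad(j\ge1).\tag{6}
$$

A *step* starts at $u=0$. It ends at the time $T$ of the first inspected trial, or after a preassigned time $\Delta$, whichever comes first. Silent trials always leave $u<h$.

**Lemma 1.** *The distribution of a step does not depend on the $r_j$. As $\epsilon\to0$, it converges in total variation to the following one. Take independent uniform numbers $R_1,R_2\in(0,1)$ and standard Gaussian numbers $G_1,G_2$, and set*

$$
\begin{gathered}
H=hR_1,\qquad T=\frac{|G_1|}{c}\sqrt{\frac H{2\pi}},\\
u=\frac{HG_1^2}{G_1^2+G_2^2},\quad\omega=\frac{H-u}{R_2^2}\quad\text{if }T\le\Delta,
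\qquad u=\frac{2\pi c^2\Delta^2}{G_1^2}\quad\text{if }T>\Delta .
\end{gathered}\tag{7}
$$

*Here $u$ is the total silent loss and $\omega$ is the energy of the inspected trial. Moreover, for every $\epsilon$,*

$$
\Pr(T\le\Delta)\le8c\,h^{-1/2}\,\langle\min(T,\Delta)\rangle .\tag{8}
$$

*Proof.* Let $u_i$ be the partial sums of the trial energies. The probabilities that successive trials are silent telescope:

$$
\prod_{i=1}^n\frac{h-u_i}{h-u_{i-1}}=1-\frac{u_n}h\qquad(u_n<h).
$$

Let $p^\epsilon_T(du)$ be the distribution of the sum of all trial energies up to time $T$. Since $1-s=\min(\omega,h-u)/(h-u)$, the two ways of ending the step have the distributions

$$
dT\,p^\epsilon_T(du)\,\nu_\epsilon(d\omega)\,\frac{\min(\omega,h-u)}h\quad(T\le\Delta),
\qquad p^\epsilon_\Delta(du)\Big(1-\frac uh\Big),\tag{9}
$$

with $u<h$. Neither contains the $r_j$.

As $\epsilon\to0$, the Laplace transform of $p^\epsilon_T$ at $\lambda$ tends to $\exp(-2cT\sqrt{\pi\lambda})$. This is the transform of the density

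$$
p_T(u)=cT\,u^{-3/2}e^{-\pi c^2T^2/u}.\tag{10}
$$

The convergence holds in total variation. To see this, fix $\epsilon'>\epsilon$. The sum of the trials above $\epsilon'$ has a density, apart from an atom of mass $e^{-2cT/\sqrt{\epsilon'}}$. The sum of the other trials is independent of it and converges almost surely. Translations are continuous in $L^1$, so the limiting distance is at most the mass of the atom, which vanishes as $\epsilon'\to0$. Since

$$
\int_0^\infty\omega^{-3/2}\min(\omega,h)\,d\omega=4\sqrt h,\tag{11}
$$

dominated convergence gives the convergence of (9).

It remains to identify the limit with (7). The variable $2\pi c^2\Delta^2/G_1^2$ has density $p_\Delta$, and it lies below $H$ exactly when $T>\Delta$. Averaging over $H$ gives the second expression in (9). For the first, use polar coordinates for $(G_1,G_2)$. At fixed $H$, the joint density of $(u,T,\omega)$ is

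$$
\frac1{\pi\sqrt{u(H-u)}}\cdot\frac{2\pi c^2T}{u}e^{-\pi c^2T^2/u}\cdot\frac{\sqrt{H-u}}{2\omega^{3/2}}=p_T(u)\,c\,\omega^{-3/2}
$$

on $u<H<u+\omega$. Averaging over $H$ supplies the factor $\min(\omega,h-u)/h$.

Finally, by (9) and (11), the density of $T$ is at most $\rho=4c/\sqrt h$. Hence $\Pr(T\le\Delta)\le\min(1,\rho\Delta)$ and $\langle\min(T,\Delta)\rangle\ge\frac12\min(\Delta,1/\rho)$, which gives (8). ∎

### Thinning without weights

Consider a parton of energy $E_*>\omega_0$ with remaining time $t=\tau_L-\tau$. Its *tagged cascade* is defined by attaching a tag to it, with the following rules.

When the tagged parton branches, the tag goes to the harder daughter with probability $(1-z)^2$ and to the softer one with probability $z^2$. Otherwise the run is aborted. In a collision $E\to yE$, the tag stays with probability $y^2$, and otherwise the run is aborted. The run is also aborted if the tagged energy falls to $\omega_0$ or below.

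One modification is made: some of the aborting emissions of type (S) are vetoed instead. The probabilities for a trial emission from the tagged parton become

$$
r(1-z)^2\ \ \text{(tag stays)},\qquad rz^2\ \ \text{(tag moves)},\qquad 2z(1-z)\,r-\chi\ \ \text{(abort)},\tag{12}
$$

where

$$
\chi=\frac\kappa{c_a}\sqrt{\frac E{E_*}}\;2z(1-z)(1-Bz)_+\quad\text{for }z_0<z\le\tfrac12,
$$

and $\chi=0$ elsewhere. They are non-negative by (2).

**Lemma 2.** *Let $w\ge\omega_0$, $E_*\le w$ and*

$$
t\ge\frac{3\sqrt w}{\theta}\ln\frac w{\omega_0}.\tag{13}
$$

*The following rule gives the exact distribution of the parton's contribution to the event. With probability $E_*/w$, keep the parton as a candidate. For a candidate with $E_*>\omega_0$, run the tagged cascade with probability*

$$
q=\frac{E_*w}{\omega_0^2}\,e^{-\theta t/\sqrt{E_*}}\le\frac{\omega_0}w .\tag{14}
$$

*If the run is not aborted, accept its event $\xi$ with probability $\omega_0^2/S(\xi)$, where $S(\xi)=\sum_{i\in\xi}E_i^2$. In all other cases, return no partons.*

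*Proof.* The case $E_*\le\omega_0$ is trivial. The inequality in (14) follows from (13). An unaborted run contains a parton above $\omega_0$, so $S>\omega_0^2$. Thus all the stated probabilities are at most one.

First set $\chi=0$. Given the history of the cascade, the tag ends on a final parton $i$ with probability $(E_i/E_*)^2$, the product of the squared energy fractions along its ancestry. Unaborted events therefore have the distribution $P_\epsilon(d\xi)\,S(\xi)/E_*^2$.

Restoring $\chi$ changes only the abort rate. It lowers this rate by

$$
\int c_aE^{-1/2}z^{-3/2}\chi\,dz=\theta/\sqrt{E_*}
$$

in every state with tagged energy $E>\omega_0$. The cutoff does not enter, because $z_0E>\epsilon$. The Sudakov factor of every unaborted history is thus multiplied by the same number, and unaborted events have the distribution

$$
Q(d\xi)=e^{\theta t/\sqrt{E_*}}\,\frac{S(\xi)}{E_*^2}\,P_\epsilon(d\xi).
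$$

The rule returns a non-empty $\xi$ with probability

$$
\frac{E_*}w\;q\;\frac{\omega_0^2}{S(\xi)}\;Q(d\xi)=P_\epsilon(d\xi).
$$

The probability of the empty event then agrees by normalization. ∎

### Multiplicity

Let $n(v,\tau)$ be the mean number of partons with energy above $v$ at time $\tau$, starting from one parton of energy $E_0$. For the simplified gluon kernel, the behaviour $n\sim\tau/\sqrt v$ is known from the exact solution [4, 5]. The next lemma gives the bounds needed for the present class.

**Lemma 3.** *Let $v\ge\omega_0/2$. For all allowed rates, and also for the tagged cascade,*

$$
\int_0^\infty n(v,\tau)\,d\tau\le\frac{E_0}{\eta\sqrt v}.\tag{15}
$$

*For a standard cascade,*

$$
n(v,\tau)\le C\,(1+\tau/\sqrt v),\tag{16}
$$

*and, if $E_0>\omega_0$ and $\tau^2\le E_0$,*

$$
\tau/\sqrt{\omega_0}\le C\,[1+n(\omega_0,\tau)].\tag{17}
$$

*Proof of (15).* The quantity $\Phi=\sum_i(E_i-v/2)_+$ never increases. After an abort, we regard all partons as removed. For a parton with $E>v$, an emission with $v/(2D)<\omega<v/D$ lowers $\Phi$ by exactly $\omega$. These energies exceed $\epsilon$. Such emissions have a rate of at least $\kappa\omega^{-3/2}(1-D\omega/v)\,d\omega$, even for the tagged parton, since $r(1-z)^2\ge1-Dz$. By (4), $-d\langle\Phi\rangle/d\tau\ge\eta\sqrt v\,n(v,\tau)$. Integrate and use $\Phi(0)\le E_0$.

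*Proof of (16).* Define the *leading line* by following the harder daughter at each branching. Every other parton descends from a softer daughter of this line. Let $m(\sigma)\le E_0/v$ be the supremum of $n(v,\sigma')$ over $\sigma'\le\sigma$, over initial flavours, and over initial energies up to $E_0$.

In a standard cascade, the mean multiplicity of a sub-cascade depends only on its initial flavour, initial energy and age. For daughters with $\omega\le\tau^2$, the integral over the emission time is therefore bounded by (15), for each of the $F=2N_f+1$ flavours. Daughters with $\omega>\tau^2$ appear at a rate of at most $2b/\tau$, by (3). Thus, for $\sigma\le\tau$,

$$
m(\sigma)\le1+Fb\int_0^{\tau^2}\frac{d\omega}{\omega^{3/2}}\,\frac{\omega}{\eta\sqrt v}+\frac{2b}\tau\int_0^\sigma m(\sigma')\,d\sigma' .
$$

Gronwall's inequality gives $m(\tau)\le e^{2b}\,[1+2Fb\tau/(\eta\sqrt v)]$.

*Proof of (17).* First start from a gluon of energy $\omega$, with $2\omega_0\le\omega\le\eta^2\tau^2/64$, and write $n_\omega$ for its multiplicity. The quantity $\Psi=\sum_i(E_i-\omega_0)_+$ is initially at least $\omega/2$ and never increases. By (15),

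$$
\langle\Psi(\tau)\rangle\le\frac1\tau\int_0^\tau d\sigma\int_{\omega_0}^\omega dv\,n_\omega(v,\sigma)\le\frac{2\omega^{3/2}}{\eta\tau}\le\frac\omega4 .
$$

Only branchings of partons above $\omega_0$ change $\Psi$. One with a softer daughter $\omega'$ lowers it by at most $\min(\omega',\omega_0)$. By (3) and (11), $-d\langle\Psi\rangle/d\sigma\le4b\sqrt{\omega_0}\,n_\omega(\omega_0,\sigma)$. Therefore

$$
\int_0^\tau n_\omega(\omega_0,\sigma)\,d\sigma\ge\frac{\omega}{16b\sqrt{\omega_0}} .
$$

Now return to the initial parton. By (3), the loss of its leading line is stochastically smaller than the variable (10) with $c=b$. Since $\tau^2\le E_0$, the line keeps at least $E_0/2$ until time $\tau$ with probability at least $p_*=\Pr(|G_1|\ge2\sqrt\pi\,b)$. While it does, $r\ge1/2$ for the gluons just considered. Integrating over their energies and emission times gives

$$
n(\omega_0,\tau)\ge\frac{p_*\kappa}{16b}\Big(\frac{\eta\tau}{8\sqrt{\omega_0}}-\sqrt2\Big),
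$$

which holds trivially if the energy range is empty. This proves (17). ∎

## 3. Monte-Carlo simulation procedure

The input consists of the rates, the exit time $\tau_L$, the resolution $\omega_0$ and a parton of energy $E_0>\omega_0$. As in [1], initial partons can come from a vacuum generator and path lengths from the nuclear geometry. No tables of Sudakov factors or survival probabilities are needed.

The path is divided into layers, counted backwards from the exit. Layer $k=0,1,\dots$ consists of the remaining times $t_k<\tau_L-\tau\le t_{k+1}$ and has the threshold $w_k$, where

$$
w_k=4^k\omega_0,\qquad t_k=\frac{3\sqrt{w_k}}\theta\ln\frac{w_k}{\omega_0}=\frac{3\ln4}{\theta}\,k\,2^k\sqrt{\omega_0}.\tag{18}
$$

Condition (13) thus holds with $w=w_k$ throughout layer $k$. The initial parton is put on a list, and the following cycle is repeated until the list is empty.

- **Selection.** Take a parton from the list. If $\tau=\tau_L$, write it to the event when $E>\omega_0$, and end the cycle. Otherwise find its layer $k$ and set $w=w_k$.
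- **Thinning.** If $E\le w$, make the parton a candidate with probability $E/w$, discard it otherwise, and end the cycle.
- **Finite-rate clocks.** Draw exponential times with rates $2\Lambda/\sqrt E$ and $\gamma$, for trials of types (R) and (C). Let $\Delta$ be the smallest of these two times and the time to the end of the layer.
- **Step.** Generate (7) with $h=w/D$. Advance the parton by $\min(T,\Delta)$ and lower its energy to $E'=E-u$. All rates below are evaluated in this new state.
- **Singular emission.** If $T\le\Delta$, apply (6) with $r_0=r\,(1-\omega/w)_+$ and $r_1=r\min(1,\omega/w)$. In both outcomes the parent loses $\omega$. In outcome 1 the gluon becomes a candidate if $\omega\le w$, and joins the list if $\omega>w$.
- **Other interactions.** If the (R) clock ended the step, propose $z=R^2/2$ with $R$ uniform. Accept each channel with the ratio of its rate density to $\sqrt2\,\Lambda(Ez)^{-1/2}$. If the (C) clock ended the step, generate a collision with probability equal to its rate divided by $\gamma$.
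- **Update.** Return the parton, or its two daughters after a regular branching, to the list.

Each candidate is then completed by the rule of Lemma 2, with the value of $w$ at which it was selected. A tagged cascade is generated by the same cycle, with $w=\omega_0$ on the whole path and without thinning. In it, partons with $E\le\omega_0$ are dropped, and dropping the tag aborts the run. Trial emissions have the probability $r$ for untagged partons and the probabilities (12) for the tagged one. Outcome 0 is the emission of an untagged gluon with $\omega\le\omega_0$, without an abort.

To simulate a cutoff $\epsilon>0$, one replaces (7) by the step distribution (9), generated by drawing the silent trials individually.

Let $W$ be the number of operations per event. Drawing a random number, evaluating an elementary function or a rate, and generating a direction or a collision each count as one operation. Put

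$$
X=\tau_L/\sqrt{\omega_0}.
$$

**Theorem.**

*(a) For all allowed rates, $P_\epsilon$ converges in total variation to a limit $P_0$. The procedure terminates with probability one, and its events have unit weight and exactly the distribution $P_0$.*

*(b) For a standard cascade, uniformly in $E_0$,*

$$
\langle W\rangle\le C\,\big[\,1+X+\gamma\tau_L\ln^2(2+X)\,\big].\tag{19}
$$

*If $\tau_L^2\le E_0$, then also*

$$
\langle N\rangle\le\langle W\rangle\le C\,\big[\,1+\langle N\rangle+\gamma\tau_L\ln^2(2+\langle N\rangle)\,\big].\tag{20}
$$

*(c) For arbitrary allowed rates, including time-dependent collisional loss, let $\tau_L$ be uniformly distributed in $(0,\sqrt{E_0})$, with the rates held fixed. Then the mean of $W$ obeys (19) with $\sqrt{E_0}$ in place of $\tau_L$, also in $X$.*

*(d) With a cutoff $0<\epsilon\le z_0\omega_0/2$, the procedure generates exactly $P_\epsilon$. The bounds hold with $\gamma+2/\sqrt\epsilon$ in place of $\gamma$.*

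The factor $\gamma\tau_L$ bounds the mean number of collisions along one path. It does not grow as the resolution is refined.

*Proof.* We first work at $\epsilon>0$, counting each step as one operation, and take the limit at the end.

*Exactness.* A step starts with $E>w=Dh$. During the step, therefore, $E'>2E/3$, and both $E'$ and $w$ are at least $D(h-u)$. If $s>0$, then $\omega<h-u$, so that $\omega<w$ and $z=\omega/E'<1/D$. Hence

$$
r\Big(1-\frac\omega w\Big)\ge1-\frac{B\omega}{E'}-\frac\omega w\ge s,
\qquad r\ge r(1-z)^2\ge1-\frac{D\omega}{E'}\ge s .
$$

This verifies (5) in both the main run and the tagged runs. Since $E'>E/2$, the trial density for (R) also exceeds the true one. Each step is thus a regrouping of the ordinary veto algorithm, with the correct rates.

The main run is therefore the true cascade, except that some partons are replaced by the rule of Lemma 2. For gluons emitted with $\omega\le w$, the first stage of that rule is the choice between $r_0$ and $r_1$. Each replacement occurs at a time determined by the past, and the future sub-cascades of different partons are independent. By Lemma 2, a replacement leaves the conditional distribution of the final event unchanged. The output has the distribution $P_\epsilon$.

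*Cost of the main run.* Let $M$ be the number of steps in the main run that do not end in a collision trial. During a step in layer $k$, the parton has energy above $w_k/2$. The partons that are followed form a subset of a full cascade. The mean total duration of the steps in this layer is therefore at most

$$
I_k=\int_{\text{layer }k}n(w_k/2,\tau)\,d\tau .
$$

An independent exponential clock ends a step with probability equal to its rate times the mean duration of the step. So there are on average at most $\gamma\sum_kI_k$ collision trials. Applying the same fact to the (R) clock, and (8) to the inspected trials, gives

$$
\langle M\rangle\le\sum_k\Big[\frac{C\,I_k}{\sqrt{w_k}}+n(w_k/2,\tau_L-t_k)\Big].\tag{21}
$$

The last term counts the steps that end at a layer boundary. Only layers with $t_k<\tau_L$ and $w_k<E_0$ contribute.

*Cost of the candidates.* Each of the $M$ steps adds at most one retained parton, so there are at most $1+M$ candidates. The counting above, together with (15), bounds the mean cost of a tagged run by

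$$
C\,(E_*/\omega_0)\,(1+\gamma\sqrt{\omega_0}).
$$

By (14), this run is made with probability at most $\omega_0/w\le\omega_0/E_*$. A candidate thus costs at most $C(1+\gamma\sqrt{\omega_0})$ on average. No tagged run is started from layer 0, and layer 1 exists only if $X>1$. Consequently

$$
\langle W\rangle\le C\Big[(1+\langle M\rangle)\big(1+\gamma\sqrt{\omega_0}\,\mathbf 1_{X>1}\big)+\gamma\sum_kI_k\Big].\tag{22}
$$

By (15) and $n(v,\tau)\le E_0/v$, this is bounded uniformly in $\epsilon$ for all allowed rates.

*Standard cascade.* By (16), $n(w_k/2,\tau)\le C(1+2^{-k}X)$. By (4) and (18), there are at most $C\ln(2+X)$ layers. Their lengths satisfy $\ell_k\le C(k+1)2^k\sqrt{\omega_0}$ and $\sum_k\ell_k\le\tau_L$. Hence

$$
\langle M\rangle\le C\sum_k\Big(\frac{\ell_k}{2^k\sqrt{\omega_0}}+1\Big)\Big(1+\frac X{2^k}\Big)
\le C\Big[X+X\sum_k\frac{k+1}{2^k}+\ln(2+X)\Big]\le C(1+X),
$$

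$$
\sum_kI_k\le C\Big[\tau_L+X\sqrt{\omega_0}\sum_k(k+1)\Big]\le C\tau_L\ln^2(2+X).
$$

Substitution in (22) gives (19). The upper bound in (20) then follows from (17). The lower bound holds because every final parton is written out.

*General rates.* Average over $\tau_L$ at fixed remaining time and use (15). The average of $I_k$ is at most $Ct_{k+1}\sqrt{E_0/w_k}\le C(k+1)\sqrt{E_0}$. The average of the boundary term in (21) is at most $C\sqrt{E_0/w_k}$. Put $Y=\sqrt{E_0/\omega_0}$, so that only layers with $2^k<Y$ contribute. The averages of $M$ and of $\sum_kI_k$ are then at most $CY$ and $C\sqrt{E_0}\ln^2(2+Y)$. Substitution in (22) gives the bound in (c).

*Removal of the cutoff.* The cutoff enters the procedure only through the distribution of a step. By Lemma 1 and dominated convergence, the joint distribution of the first $j$ cycles, counted over the main and tagged runs, converges in total variation to that of the procedure with (7). This holds for every $j$.

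By (22), the probability of needing more than $j$ cycles is $O(1/j)$, uniformly in $\epsilon$. So the limiting procedure terminates almost surely, and $P_\epsilon$ converges in total variation to the distribution of its output. The cost bounds pass to the limit by Fatou's lemma. The mean multiplicity converges because $N\le E_0/\omega_0$. This proves (a)–(c).

For (d), it remains to count the silent trials. Their rate is at most $2/\sqrt\epsilon$, so they contribute to (22) in the same way as collision trials. ∎

### Comparison with direct generation

Consider a generator that follows every parton above $\omega_0$ and produces each emission above $\epsilon$. By (2), emissions with $\epsilon<\omega<2\epsilon$ alone occur at a rate of at least $\epsilon^{-1/2}/C$ per parton. For a standard cascade with $\tau_L^2\le E_0$ and sufficiently large $X$, (17) gives

$$
\langle W_{\rm direct}\rangle\ge\frac1{C\sqrt\epsilon}\int_0^{\tau_L}n(\omega_0,\tau)\,d\tau\ge\frac{X^2}{C}\sqrt{\frac{\omega_0}\epsilon}.
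$$

By (16) and (17), $\langle N\rangle$ is of order $X$ in this regime, which gives the comparison stated in the Introduction. If $\epsilon$ is a physical cutoff at a fixed fraction of $\omega_0$, part (d) still reduces the radiative cost from $X^2$ to $X\ln^2X$.

As an example, take the kernels (1), for which $D=3$. By (7), $\langle T\rangle=2\sqrt h/(3\pi c)$. A gluon in layer 0 thus has $1/\langle T\rangle\approx8.2/\sqrt{\omega_0}$, with all soft emissions included. With the default cut $z>10^{-4}$ of [10], a gluon of energy close to $\omega_0$ makes about $200/\sqrt{\omega_0}$ explicit emissions per unit $\tau$.

For small $z_0$ one has $\theta\approx0.90$, so layer 1 appears at $X\approx9$. The parameters of [8] are $\bar\alpha=0.3$, $\hat q=1$ GeV$^2$/fm, a path of 4 fm and $\omega_0=0.01$ GeV, and they give $X\approx27$. At $\omega_0=1$ GeV the same medium has $X\approx2.7$, and the saving comes from Lemma 1 alone.

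## 4. Conclusions

The medium-induced quark-gluon cascade with the full kernels and elastic rescattering can be generated exactly, with unit weights and without an infrared cutoff. The exactness covers the joint distribution of all resolved partons, and hence all their event-by-event fluctuations. For the standard cascade with $\tau_L^2\le E_0$ and fixed $\gamma\tau_L$, the mean cost has the order of the final multiplicity, which cannot be improved.

The range of validity is as follows.

- Exactness refers to the Markov cascade of Section 2. Its rates describe massless partons with formation times short compared with the scales of the medium, and the exit time is common to the whole cascade. The finite-length and dead-cone factors used in [1] are not treated. Neither are colour coherence, vacuum-like emissions [7] or the medium response [11].
- The total collision rate must be bounded, as it is for a Debye-regularized cross section. The deflection of the parent by emissions of type (S) is neglected.
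- The $\omega^{-3/2}$ spectrum is an idealization near the thermal scale. A sharp physical cutoff sufficiently far below $\omega_0$ is covered by part (d) of the theorem.
- With collisional energy loss the events remain exact, but the fast bound is proved only on average over the exit time.
- The cost estimates count operations in exact arithmetic, and their constants are not optimized. The procedure has not been implemented, and no running times are reported.
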